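# Ordered versions of the Cockayne–Lorimer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barát, Gyárfás and Tóth conjectured that the Ramsey number of matchings does not change when the vertices are linearly ordered and the matching must be non-nested. They made the same conjecture for non-separated matchings. We disprove the non-nested conjecture for every number of colours $t\ge3$. For two colours we prove it asymptotically: the Ramsey number is $3n+O(n^{2/3})$, where the best previous upper bound was about $3.73n$. We prove the non-separated conjecture in full.

## 1. Introduction

Let $K_N$ have the ordered vertex set $\{1,\dots,N\}$. Two disjoint edges $ab$ and $cd$ are *nested* if $a<c<d<b$, and *separated* if $a<b<c<d$. A matching is *non-nested* if it has no nested pair, and *non-separated* if it has no separated pair.

Cockayne and Lorimer [4] determined the least $N$ such that every $t$-colouring of the edges of $K_N$ has, for some $j$, a matching with $n_j$ edges of colour $j$. It equals
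$$\mathrm{CL}(n_1,\dots,n_t)=1+\max_j n_j+\sum_{j=1}^t(n_j-1).$$
Let $R(n_1,\dots,n_t)$ and $S(n_1,\dots,n_t)$ be the corresponding numbers for non-nested and non-separated matchings. Both are at least $\mathrm{CL}(n_1,\dots,n_t)$. When all $n_j=n$ we write $R_t(n)$ and $S_t(n)$, and the Cockayne–Lorimer value is $(t+1)(n-1)+2$.

Barát, Gyárfás and Tóth [2] made the following conjectures.

**Conjecture A.** $R(n_1,\dots,n_t)=\mathrm{CL}(n_1,\dots,n_t)$. In particular, $R_2(n)=3n-1$.

**Conjecture B.** $S_t(n)=(t+1)(n-1)+2$.

### Previous results

Conjecture A was proved in [2] when all $n_j=2$, and when $t=2$ and $\min(n_1,n_2)\le3$. The same paper gives $R_t(n)\le 2t(n-1)+1$ for $t,n\ge2$. For two colours, the best bound I know of is
$$R_2(n)\le(2+\sqrt3)n+1,$$
due to Barát, Freschi and Tóth [1]. See also [3], where determining $R_2(n)$ is posed as an open problem.

Conjecture B was proved for $t=2$ in [2]. For $n=2$ it follows from a theorem of Kaiser and Stehlík [7].

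### New results

**Theorem 1.** Colour the edges of $K_N$ red and blue, and let $r$ and $b$ be the largest sizes of a red and a blue non-nested matching. Then
$$r+b+\max(r,b)\ge N-28N^{2/3}.$$
Consequently $R(n_1,n_2)=n_1+2n_2+O(n_2^{2/3})$ for $n_1\le n_2$, and
$$R_2(n)=3n+O(n^{2/3}).$$

**Theorem 2.** For all $t\ge3$ and $n\ge23$,
$$R_t(n)\ \ge\ (t+1)(n-1)+2+\left\lfloor\frac23\left\lfloor\frac{n-1}{11}\right\rfloor\right\rfloor .$$
Thus Conjecture A fails for every $t\ge3$, by an amount linear in $n$.

**Theorem 3.** For all $t$ and all $n_1,\dots,n_t\ge1$, we have $S(n_1,\dots,n_t)=\mathrm{CL}(n_1,\dots,n_t)$. In particular, Conjecture B is true.

Theorem 1 also improves the multicolour upper bound. Merge $\lceil t/2\rceil$ colours into red and the others into blue. If no original colour has a non-nested matching of size $n$, then $r\le\lceil t/2\rceil(n-1)$ and $b\le\lfloor t/2\rfloor(n-1)$. Hence
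$$R_t(n)\le\lceil 3t/2\rceil n+O\big((tn)^{2/3}\big).$$

We do not decide whether $R_2(n)=3n-1$ holds exactly, and we do not determine the asymptotics of $R_t(n)$ for $t\ge3$.

### Method and credit

The starting point is the treatment of *nested* matchings by Damnjanović, Furmanov, Maccarello and Menet [5, §4], also used by Kucheriya, Petr and Yan [9]. There, edges with a fixed endpoint sum form a nested matching, which gives upper bounds. Lengths change monotonically along a nested matching, in steps of at least two, so colouring by blocks of consecutive lengths gives lower bounds.

For non-nested matchings, sum and length exchange roles.

- Edges of a fixed length are never nested, a fact used in [1]. This remains true if the vertices are spaced unevenly. For Theorem 1 we choose the spacing by a fixed-point argument.
- Every positive linear form in the two endpoints increases along a non-nested matching. For Theorem 2 we colour by blocks of values of the three forms $2x+y$, $x+y$ and $x+2y$.

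The proof of Theorem 1 also uses two-coloured paths on three vertices, as in the folklore proof of the unordered bound $3n-1$. Equalising loads topologically and then rounding a fractional matching is in the spirit of Kaiser's work on $d$-intervals [6]. Theorem 3 has a separate short proof.

We use two classical theorems.

**KKM theorem [8].** Let $A_1,\dots,A_L$ be closed subsets of the simplex $\Delta=\{\ell\in\mathbb R_{\ge0}^L:\sum_v\ell_v=k\}$, where $k>0$. Suppose that each $\ell\in\Delta$ lies in some $A_v$ with $\ell_v>0$. Then $\bigcap_vA_v\neq\emptyset$.

**Kőnig's theorem.** In a bipartite graph, the largest size of a matching equals the smallest size of a vertex cover.

A *fractional matching* assigns nonnegative weights to the edges, with total weight at most $1$ at each vertex. By Kőnig's theorem, a bipartite graph with a fractional matching of total weight $w$ has a matching of size at least $w$.

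## 2. Two colours: proof of Theorem 1

Fix a red/blue colouring. For an interval $I$ of vertices, let $r(I)$ and $b(I)$ be the largest sizes of a red and a blue non-nested matching inside $I$.

**Lemma 4.** Every interval of $L$ vertices can be split into an initial interval $P$ and a final interval $Q$, either possibly empty, such that
$$r(P)+2b(P)\ge|P|-9\sqrt L\qquad\text{and}\qquad 2r(Q)+b(Q)\ge|Q|-9\sqrt L .$$

*Proof.* The statement is trivial for $L\le81$, so let $L>81$. Label the vertices $1,\dots,L$, put $k=\lceil\sqrt L\rceil+4$, and let $\Delta$ be the simplex in the KKM theorem.

**Step 1: spacings and pieces.** Given $\ell\in\Delta$, partition $[0,k)$ into consecutive half-open intervals $J_1,\dots,J_L$ of lengths $\ell_1,\dots,\ell_L$. Put $p(z)=v$ for $z\in J_v$. The function $p$ is nondecreasing.

For $\theta\in[0,1)$, consider the sequence
$$p_i=p(\theta+i),\qquad i=0,\dots,k-1.$$
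Call the indices $i$ *positions* and the pairs $(p_i,p_{i+1})$ *links*. A link with distinct ends has the colour of the corresponding edge. A link with equal ends is declared red.

Define the *piece* of $\theta$ as follows.

- **(a)** If both colours occur among the links, take the first two consecutive links of different colours. This piece has three consecutive positions.
- **(b)** If all links are blue, take the first link, with positions $0,1$.
- **(c)** If all links are red, take the last link, with positions $k-2,k-1$.

**Step 2: equalising the loads.** For each vertex $v$, let
$$\lambda_v(\ell)=\int_0^1\#\{\text{positions } i \text{ of the piece of }\theta\text{ with }p_i=v\}\,d\theta .$$
Then $\sum_v\lambda_v(\ell)\ge2$, and $\lambda_v(\ell)=0$ whenever $\ell_v=0$.

Each $\lambda_v$ is continuous. Indeed, fix $\ell$. For all but finitely many $\theta$, no point $\theta+i$ is an endpoint of an interval $J_u$. For each such $\theta$, the sequence $(p_i)$ is constant in a neighbourhood of $\ell$. Dominated convergence now gives continuity.

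The closed sets $A_v=\{\ell:\lambda_v(\ell)=\max_u\lambda_u(\ell)\}$ satisfy the hypothesis of the KKM theorem, because the maximum is positive. So we can fix $\ell$ for which all $\lambda_v(\ell)$ have the same value $\lambda>0$.

Give $[0,1)$, and hence the family of pieces, the measure $d\theta/\lambda$. Every vertex now has *load* exactly $1$: the pieces containing it, counted with multiplicity, have total measure $1$.

**Step 3: cutting.** Let
$$Z=\{p(1),\dots,p(k-1)\},\qquad T_i=p\big([i,i+1)\big)\setminus Z\quad(0\le i\le k-1).$$
The sets $T_i$ are pairwise disjoint. Indeed, if $i<i'$, then by monotonicity a vertex in both $p([i,i+1))$ and $p([i',i'+1))$ equals $p(i+1)\in Z$.

Choose $j\in\{2,\dots,k-3\}$ with $|T_j|\le L/(k-4)\le\sqrt L$. Discard every piece that contains a vertex of $Z\cup T_j$. The discarded pieces have measure at most
$$|Z|+|T_j|\le2\sqrt L+4\le3\sqrt L,$$
so they carry total load at most $9\sqrt L$.

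A surviving piece has $p_i\in T_i$ at each of its positions. Hence its vertices are distinct, and it does not use position $j$. Put
$$P=\{v:v<p(j)\},\qquad Q=\{v:v\ge p(j)\}.$$
A surviving piece lies in $P$ if its positions are below $j$, and in $Q$ if they are above $j$. In particular, surviving pieces of type (b) lie in $P$, and those of type (c) lie in $Q$.

**Step 4: rounding.** Let $G$ be the graph formed by the links of the surviving pieces. It is bipartite, since each edge joins some $T_i$ to $T_{i+1}$. It has no nested pair, since each edge has the form $(p(z),p(z+1))$ and both coordinates are nondecreasing in $z$.

Let $\alpha$ and $\beta$ be the measures of the surviving pieces in $P$ of types (a) and (b). Counting the load on $P$ gives
$$3\alpha+2\beta\ge|P|-9\sqrt L .$$

Weight each edge of $G[P]$ by the measure of the surviving pieces that use it. A piece has at most one link of each colour. So the red edges form a fractional matching of weight $\alpha$, and the blue edges form one of weight $\alpha+\beta$. By Kőnig's theorem, $r(P)\ge\alpha$ and $b(P)\ge\alpha+\beta$. Therefore
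$$r(P)+2b(P)\ge3\alpha+2\beta\ge|P|-9\sqrt L .$$
The same argument in $Q$, with types (a) and (c), gives the second inequality. ∎

The two parts in Lemma 4 favour different colours. We remove this mismatch by applying the lemma between successive visits of $r-b$ to a suitable level.

*Proof of Theorem 1.* For $0\le x\le N$, let $r_x=r(\{1,\dots,x\})$ and $b_x=b(\{1,\dots,x\})$. Define
$$f(x)=2r_x+b_x-x,\qquad g(x)=r_x+2b_x-x,\qquad D(x)=f(x)-g(x)=r_x-b_x .$$
All three functions vanish at $0$. Adding a vertex increases each of $r_x$ and $b_x$ by $0$ or $1$, so $|D(x+1)-D(x)|\le1$. By symmetry of the colours, assume $D(N)\ge0$. We must show that $f(N)\ge-28N^{2/3}$.

The union of non-nested matchings in disjoint intervals is non-nested. Hence, for $x\le y$,
$$r_y-r_x\ge r(\{x+1,\dots,y\}),$$
and likewise for blue.

Let $0\le u\le w\le N$. Lemma 4, applied to $\{u+1,\dots,w\}$, gives an integer $x\in[u,w]$ with
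$$g(x)-g(u)\ge-9\sqrt{w-u},\qquad f(w)-f(x)\ge-9\sqrt{w-u}.$$
Adding these and using $f=g+D$, we obtain
$$f(w)-f(u)\ge D(x)-D(u)-18\sqrt{w-u}.\tag{1}$$
Lemma 4 with the colours exchanged gives an integer $x'\in[u,w]$ with
$$f(x')-f(u)\ge-9\sqrt{w-u},\qquad g(w)-g(x')\ge-9\sqrt{w-u}.$$
Hence also
$$f(w)-f(u)\ge D(w)-D(x')-18\sqrt{w-u}.\tag{2}$$

By the pigeonhole principle, some level $h\in\{1,\dots,\lceil N^{2/3}\rceil\}$ is attained by $D$ at most $N^{1/3}$ times. Let $x_1<\dots<x_s$ be the points where $D=h$, where possibly $s=0$. Put $x_0=0$ and $x_{s+1}=N$.

Consider an interval $[u,w]=[x_i,x_{i+1}]$. Since $D$ is integer-valued and moves in steps of at most one, one of the following holds.

- **$D\ge h$ throughout $[u,w]$.** Then $i\ge1$, because $D(0)=0<h$. So $D(u)=h$, and (1) gives $f(w)-f(u)\ge-18\sqrt{w-u}$.
- **$D\le h$ throughout $[u,w]$.** Then (2) gives $f(w)-f(u)\ge D(w)-h-18\sqrt{w-u}$. Here $D(w)=h$ if $i<s$, and $D(w)\ge0$ if $i=s$.

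Summing over $i$ and applying the Cauchy–Schwarz inequality,
$$f(N)\ge-h-18\sum_{i=0}^s\sqrt{x_{i+1}-x_i}\ge-h-18\sqrt{(s+1)N}.$$
Since $h\le2N^{2/3}$ and $s+1\le2N^{1/3}$, we get
$$f(N)\ge-(2+18\sqrt2)N^{2/3}\ge-28N^{2/3}.$$

Finally, if $n_1\le n_2$, $r<n_1$ and $b<n_2$, then $N-28N^{2/3}\le n_1+2n_2-3$. Together with the Cockayne–Lorimer lower bound, this gives the stated asymptotics. ∎

## 3. Three or more colours: proof of Theorem 2

Put
$$m=n-1,\qquad \delta=\lfloor m/11\rfloor,\qquad N=4m+1+\lfloor2\delta/3\rfloor .$$
We construct a $3$-colouring of $K_N$ with no monochromatic non-nested matching of size $n$.

This suffices. For each further colour, add $m$ new vertices and give that colour to all the new edges. The new colour has no matching of size $n$, and the final graph has $(t+1)m+1+\lfloor2\delta/3\rfloor$ vertices.

Throughout this section, an edge $xy$ has $x<y$. We list a non-nested matching as $a_1b_1,\dots,a_sb_s$, where
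$$a_1<\dots<a_s\qquad\text{and}\qquad b_1<\dots<b_s .$$

### The colouring

Let
$$c=4m+3-3\delta,\qquad X=2m+1-\delta,$$
and write $v^*=N+1-v$ for the reflection of $v$. Colour $xy$ by the first rule that applies:

- **red**, if $2x+y\le c$, or if $N+1-2\delta\le x+y\le N$ and $x\le X$;
- **blue**, if $2y^*+x^*\le c$, or if $N+1\le x+y\le N+2\delta$ and $y^*\le X$;
- **green**, otherwise.

### Red and blue matchings

Take a red non-nested matching with $s$ edges. Since $2a_i+b_i$ increases with $i$, the edges satisfying $2a_i+b_i\le c$ are the first $k$ edges, for some $k$.

The endpoint sums of the other edges lie among $2\delta$ consecutive integers, and any two of them differ by at least $2$. Hence $s-k\le\delta$. If $k=0$, then $s\le\delta\le m$. Otherwise there are two cases.

- If $a_s<b_k$, then $[1,b_k]$ contains all $s$ left endpoints and $k$ right endpoints. So $c\ge2a_k+b_k\ge2k+(s+k)\ge4s-3\delta$. Thus $4s\le4m+3$.
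- If $a_s>b_k$, then $s>k$, and so $X\ge a_s\ge s+k\ge2s-\delta$. Thus $2s\le2m+1$.

In both cases $s\le m$. After the reflection $xy\mapsto y^*x^*$, the same argument applies to blue.

### Green matchings

Suppose that $a_1b_1,\dots,a_nb_n$ is a green non-nested matching. Then
$$2a_1+b_1\ge c+1,\qquad 2b_n^*+a_n^*\ge c+1.\tag{3}$$
Since $3N\le12m+3+2\delta$, we have
$$3N+1-2c\le4m+8\delta-2.\tag{4}$$
Adding the two inequalities in (3) gives
$$2(b_n-a_1)+(a_n-b_1)\le3N+1-2c .$$

Let $U$ be the number of vertices in $[a_1,b_n]$ not covered by the matching, so that $b_n-a_1=2m+1+U$. Let $W=a_n-b_1$, which may be negative. The last inequality and (4) give
$$2U+W\le8\delta-4.\tag{5}$$
We show that (5) is impossible.

**Step 1: no edge of the matching has its endpoint sum in $[N+1-2\delta,\,N+2\delta]$.**

Suppose that $a_ib_i$ does. The edge is green, so either $a_i+b_i\le N$ and $a_i\ge X+1$, or $a_i+b_i\ge N+1$ and $b_i\le N-X$. In both cases
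$$b_i-a_i\le N-2X-1<3\delta .$$
Therefore
$$W\ge(a_i+n-i)-(b_i-i+1)=m-(b_i-a_i)>8\delta,$$
which contradicts (5).

So there is an $i\in\{0,\dots,n\}$ such that the first $i$ edges have sum at most $N-2\delta$, and the other $n-i$ edges have sum at least $N+2\delta+1$.

**Step 2: both $i$ and $n-i$ exceed $4\delta$.**

Suppose $i\ge1$. The first $i$ edges lie in $[a_1,b_i]$, so $b_i-a_1\ge2i-1$. Hence
$$3(a_i+b_i)-2(2a_1+b_1)=3(a_i-a_1)+2(b_i-b_1)+(b_i-a_1)\ge7i-6 .$$
By $a_i+b_i\le N+1-2\delta$, together with (3) and (4), the left side is at most $4m+2\delta-2$. So $7i\le4m+2\delta+4$, and this also holds for $i=0$.

The reflections of the last $n-i$ edges have sum at most $N+1-2\delta$, so the same bound holds for $7(n-i)$. Consequently
$$7\min(i,n-i)\ge7n-(4m+2\delta+4)=3m-2\delta+3>28\delta .$$

**Step 3: the jump between edges $i$ and $i+1$.**

Let
$$A=\{v:a_i<v<a_{i+1}\},\qquad B=\{v:b_i<v<b_{i+1}\}.$$
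The endpoint sum jumps by at least $4\delta+1$, so $|A|+|B|\ge4\delta-1$. The set $A$ contains no left endpoint of the matching, and $B$ contains no right endpoint. There are four cases.

*Case 1: $a_{i+1}<b_1$ and $a_n<b_i$.* The sets $A$ and $B$ are disjoint and uncovered. If $W>0$, then $2U+W\ge8\delta-1$. If $W<0$, the $-W-1$ vertices strictly between $a_n$ and $b_1$ are also uncovered, and they lie outside $A\cup B$. Then
$$2U+W\ge2(4\delta-1)+2(-W-1)+W=8\delta-4-W\ge8\delta-3 .$$

*Case 2: $b_1<a_{i+1}$ and $b_i<a_n$.* The interval $[b_1,a_n]$ contains the $n$ vertices $b_1,\dots,b_i,a_{i+1},\dots,a_n$. So $W\ge m\ge11\delta$.

*Case 3: $b_1<a_{i+1}$ and $a_n<b_i$.* The sets $A$ and $B$ are disjoint, and $B$ is uncovered. Let $j$ be the number of covered vertices in $A$, so that $U\ge4\delta-1-j$. These $j$ vertices are right endpoints. They lie in $[b_1,a_n]$, as do $a_{i+1},\dots,a_n$. Hence $W\ge j+(n-i)-1$, and Step 2 gives
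$$2U+W\ge U+W\ge8\delta-2 .$$

*Case 4: $a_{i+1}<b_1$ and $b_i<a_n$.* The sets $A$ and $B$ are disjoint, and $A$ is uncovered. Let $j$ be the number of covered vertices in $B$, so that $U\ge4\delta-1-j$. These vertices are left endpoints. They lie in $[b_1,a_n]$, as do $b_1,\dots,b_i$. Hence $W\ge j+i-1$, and again $2U+W\ge8\delta-2$.

Each case contradicts (5), so there is no green non-nested matching of size $n$. This proves the bound in Theorem 2. For $n\ge23$ we have $\delta\ge2$, so the bound exceeds the Cockayne–Lorimer value. ∎

## 4. Non-separated matchings: proof of Theorem 3

Only the upper bound needs proof. Put
$$m_j=n_j-1,\qquad M=\sum_jm_j,\qquad m=\max_jm_j,\qquad N=M+m+2 .$$
Then $N=\mathrm{CL}(n_1,\dots,n_t)$. The case $m=0$ is trivial, so let $m\ge1$. Suppose that a colouring of $K_N$ has, for every $j$, no non-separated matching of size $n_j$ in colour $j$.

For $0\le s\le N$, consider the complete bipartite graph of edges $xy$ with $x\le s<y$. Every matching in it is non-separated. By Kőnig's theorem, its edges of colour $j$ have a vertex cover $C_j(s)$ of size at most $m_j$.

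The union $C(s)=\bigcup_jC_j(s)$ covers this complete bipartite graph, so it contains $\{1,\dots,s\}$ or $\{s+1,\dots,N\}$. The first alternative holds for $s=0$. It fails for $s=N$, because $M<N$. Let $v$ be the least value of $s$ for which it fails, and put
$$A=\{1,\dots,v-1\},\qquad B=\{v+1,\dots,N\}.$$
Then $A\subseteq C(v-1)$ and $B\subseteq C(v)$. Write $X_j=C_j(v-1)$ and $Y_j=C_j(v)$. Each of these two sets covers all edges of colour $j$ between $A$ and $B$.

Let
$$Z=(A\cup B)\cap C(v-1)\cap C(v),\qquad A'=A\setminus Z,\qquad B'=B\setminus Z,$$
and put $a=|A'|$ and $b=|B'|$. Since $a+b+|Z|=N-1$,
$$M-|Z|=a+b-m-1.\tag{6}$$
Every vertex of $Z$ lies in some $X_j$ and in some $Y_j$. Hence
$$a\le\sum_j|X_j\cap A'|\le M-|Z|,\qquad b\le\sum_j|Y_j\cap B'|\le M-|Z|.\tag{7}$$
By (6) and (7), both $a$ and $b$ exceed $m$.

The set $A'$ misses every $Y_j$, and $B'$ misses every $X_j$. So an edge of colour $j$ between $A'$ and $B'$ has its left end in $X_j$ *and* its right end in $Y_j$.

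A vertex of $A'$ therefore has at most $|Y_j|\le m$ edges of colour $j$ to $B'$. Its $b$ edges to $B'$ use at least $b/m$ colours, so it lies in at least $b/m$ of the sets $X_j$. By (6) and (7),
$$\frac{ab}{m}\le a+b-m-1 .$$
This says that $(a-m)(b-m)\le-m$, which is impossible because $a,b>m$. ∎

## References

1. J. Barát, A. Freschi, G. Tóth, *Matchings avoiding ordered patterns*, arXiv:2512.15461.
2. J. Barát, A. Gyárfás, G. Tóth, *Monochromatic spanning trees and matchings in ordered complete graphs*, J. Graph Theory (2024); arXiv:2210.10135.
3. J. Barát, *Non-nested matching*, Section 1 of *Open problems of the 33rd Workshop on Cycles and Colourings*, arXiv:2511.02892.
4. E. J. Cockayne, P. J. Lorimer, *The Ramsey number for stripes*, J. Austral. Math. Soc. 19 (1975).
5. I. Damnjanović, D. Furmanov, J. A. Maccarello, J. Menet, *On the cyclic and dihedral Ramsey numbers of separated caterpillars and nested matchings*, arXiv:2611.26896.
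6. T. Kaiser, *Transversals of d-intervals*, Discrete Comput. Geom. 18 (1997).
7. T. Kaiser, M. Stehlík, *Edge-critical subgraphs of Schrijver graphs*, J. Combin. Theory Ser. B 144 (2020).
8. B. Knaster, C. Kuratowski, S. Mazurkiewicz, *Ein Beweis des Fixpunktsatzes für n-dimensionale Simplexe*, Fund. Math. 14 (1929).
9. G. Kucheriya, J. Petr, J. Yan, *New results on cyclic and ordered Ramsey numbers*, arXiv:2611.08375.
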